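# Nested thermal solitons in SU(n) ferromagnetic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the soliton gas of the integrable isotropic ferromagnet to classical spins in any complex Grassmannian Gr(k,n), and derive it from the Gibbs measure. The gas has $n-1$ species, coupled by the Cartan matrix. For every temperature, every field, and a family of generalized Gibbs ensembles, we prove the following. (a) Its integral equations have a unique solution, whose classical limit solves the Toda field equations and gives the exact free energy. (b) The solitons of a long random chain almost surely have the densities that these equations predict. (c) There are $k(n-k)/2$ solitons per site. At zero field we obtain all soliton densities and the Lyapunov spectrum of the Lax operator in closed form, at all temperatures.

## I. Introduction

The equilibrium state of an integrable magnet is expected to be a gas of interacting solitons. For the Ishimori–Haldane–Faddeev chain this picture was made quantitative by Theodorakopoulos and Bacalis [1,2]. Ref. [1] gives the solitons Maxwell–Boltzmann statistics, omits spin waves, and arrives at a two-dimensional integral equation. That equation is solved there approximately, in three zero-field limits, and its exact agreement with the transfer integral at high temperature is put down to chance. The case of nonzero field was examined in Ref. [3].

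Later work obtained classical equations of this kind from the large-spin limit of the quantum Bethe Ansatz [4,5]. Bastianello, Krajnik and Ilievski [5] tested theirs against simulations and noted that a purely classical justification was missing. Rigorous densities of states exist for lattices with a one-dimensional Lax spectrum, such as the defocusing Ablowitz–Ladik chain [6]. In higher rank, Ref. [7] studied integrable magnets on Grassmannians, and Ref. [8] related classical solitons to the large strings of the nested quantum Bethe Ansatz. We know of no derivation of a nested soliton gas from a classical Gibbs measure, and of no formula for its densities at finite temperature.

There are two obstacles. First, the solitons are eigenvalues of a non-normal random operator and fill a two-dimensional region. Second, for $n\ge3$ there are several species, which must be determined together although only one carries exchange energy.

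We overcome both by inserting an impurity spin of arbitrary rank, length and spectral shift. The transfer operators of all such impurities commute and obey a determinant identity. This identity forces their common positive eigenvalues to solve the soliton gas equations. Neither the Bethe Ansatz nor any assumption about soliton statistics enters.

Several ingredients are borrowed. The Liouville and Toda equations are known continuum limits of quantum fusion relations [9]. Our transfer operators are analogues of the Hecke operators of Etingof, Frenkel and Kazhdan [10]. The determinant identity combines Livšic's characteristic function [11] with Harish-Chandra's limit formula [12]. Eigenmeasures are used as in the theory of random matrix products [13], and maximum principles for Toda systems appear in Ref. [14].

Section II defines the chain and its solitons. Section III states the general results, and Section IV gives explicit solutions. Section V discusses their scope. The Appendices contain the proofs of the general results.

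## II. The chain and its solitons

### A. Hamiltonian

Fix $n\ge2$ and $1\le k\le n-1$. Let $\mathcal G_a$ be the set of rank-$a$ orthogonal projectors on $\mathbb C^n$, with invariant probability measure $dP$. The spins are $P_1,\dots,P_N\in\mathcal G_k$. Let $p_x$ be a unit vector spanning $\wedge^k(\operatorname{ran}P_x)$, and put $e^{(c)}=e_1\wedge\dots\wedge e_c$. The Hamiltonian is

$$H=-\sum_{x=0}^{N}\ln|\langle p_x,p_{x+1}\rangle|^2,\qquad p_0=p_{N+1}=e^{(k)} . \tag{2.1}$$

For $n=2$ this is the exchange energy of Ref. [1], in units of $2j$.

The field, divided by the temperature, is a traceless matrix $\mu=\operatorname{diag}(\mu_1\ge\dots\ge\mu_n)$. Write

$$h_a=\mu_a-\mu_{a+1},\qquad m_a(P)=\mu_1+\dots+\mu_a-\operatorname{tr}\mu P\ge0\quad(P\in\mathcal G_a).$$

The Cartan matrix acts by $(Cv)_a=2v_a-v_{a-1}-v_{a+1}$, with $v_0=v_n=0$. We also need

$$d_a=a(n-a),\qquad t_a=\prod_{j\le a<l\le n}\frac1{l-j},\qquad \kappa_{ac}=(C^{-1})_{ac}=\min(a,c)-\frac{ac}n .$$

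These satisfy $(Cd)_a=2$ and $t_{a+1}t_{a-1}=d_at_a^2$.

### B. Soliton spectrum

For $z,\lambda$ in the upper half-plane $\mathbb H$, put

$$s=2\operatorname{Im}z,\qquad b=b_z(\lambda)=\frac{\lambda-z}{\lambda-\bar z},\qquad g(z,\lambda)=-\ln|b|^2 .$$

Thus $g$ is the Green function of $\mathbb H$, with $-\partial\bar\partial g=\pi\delta$. For $P\in\mathcal G_a$ define

$$B_{z,P}(\lambda)=1+\frac{is}{\lambda-z}P,\qquad B^{(c)}_{z,P}=b^{\min(a,c)}\wedge^cB_{z,P}=\sum_{l=0}^{\ell_{ac}}b^l\,\Pi_l(P). \tag{2.2}$$

Here $\ell_{ac}=\min(a,c,n-a,n-c)$. The $\Pi_l$ are nonzero orthogonal projectors that sum to the identity, so $B^{(c)}$ is a contraction.

The Lax matrix of the chain is $B_{i,P_x}$. Up to normalization and $\lambda\to-\lambda$, it is that of Ref. [7]. For $1\le c\le n-1$ set

$$M^{(c)}=B^{(c)}_{i,P_1}\cdots B^{(c)}_{i,P_N},\qquad D_c(\lambda)=\langle e^{(c)},M^{(c)}(\lambda)\,e^{(c)}\rangle . \tag{2.3}$$

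Then $D_c$ is a normalized principal minor of the monodromy matrix. It is a polynomial of degree at most $N\ell_{ck}$ in $\zeta=(\lambda-i)/(\lambda+i)$, and $D_c(\infty)=1$. It is unchanged when vacuum sites are appended.

The $D_c$ are the inverse transmission coefficients of the scattering problem. We call the zeros of $D_c$ in $\mathbb H$, counted with multiplicity, the **solitons of species $c$**. Since $B^{(k)}_{i,P}(i)=|p\rangle\langle p|$, we have

$$e^{-H}=|D_k(i)|^2 . \tag{2.4}$$

### C. Ensembles and soliton energies

Choose finitely many sources $(c_j,\lambda_j,\beta_j)$ with $\beta_j\ge0$. The first is $(k,i,\beta)$, and the others have $\lambda_j\in\mathbb H\setminus\{i\}$. The ensemble is defined by

$$Z_N=\big[t_k(2S)^{d_k}\big]^N\int\prod_j|D_{c_j}(\lambda_j)|^{2\beta_j}\prod_{x=1}^Ne^{-2m_k(P_x)}\,dP_x . \tag{2.5}$$

The prefactor is the phase-space volume for spins of length $S$. By (2.4), the first source alone gives thermal equilibrium. Further sources give generalized Gibbs ensembles.

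A soliton at $z$ contributes a factor $e^{-g(z,\lambda)}$ to $|D_c(\lambda)|^2$. The expansion at $\lambda=\infty$ shows that it carries magnetic charge $s$. Its bare energy, divided by the temperature, is therefore

$$E_a(z)=h_as+\sum_{j:\,c_j=a}\beta_j\,g(z,\lambda_j). \tag{2.6}$$

## III. Thermodynamics of the nested gas: exact results

### A. Integral equations and free energy

The equations of the nested gas are, for $1\le a\le n-1$,

$$\epsilon_a=E_a+(C\phi)_a,\qquad \phi_a(z)=\frac{S^2}{\pi}\int_{\mathbb H}g(z,z')\,e^{-\epsilon_a(z')}\,d^2z' . \tag{3.1}$$

The prediction for $N^{-1}\ln Z_N$ is $\phi_k(i)$.

For $n=2$, substitute $z=i\coth(w+i\vartheta)$, where $(w,\vartheta)$ are the soliton parameters called $(w,k)$ in Ref. [1]. Then

$$g(z,z')=\ln\frac{\cosh2(w+w')-\cos2(\vartheta-\vartheta')}{\cosh2(w-w')-\cos2(\vartheta-\vartheta')},\qquad d^2z=\frac{4\,dw\,d\vartheta}{(\cosh2w-\cos2\vartheta)^2},$$

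and $g(z,i)=4w$. So (3.1) reduces to the integral equation of Ref. [1], with $\beta=2j/k_BT$.

Define

$$T^0_a(s)=t_as^{d_a}\int_{\mathcal G_a}e^{-s\,m_a(P)}\,dP . \tag{3.2}$$

**Theorem 1.** *For every ensemble (2.5):*

*(a) For each $S>0$, Eq. (3.1) has exactly one solution for which the $\phi_a$ are continuous up to the real axis, vanish there, and are $O(\ln(2+|z|))$.*

*(b) As $S\to\infty$, $S^{-d_a}e^{\phi_a}$ converges locally uniformly to a function $T_a$. These limits form the unique positive continuous weak solution of*

$$-\partial\bar\partial\ln T_a=\nu_a\equiv e^{-E_a}\,\frac{T_{a+1}T_{a-1}}{T_a^2},\qquad T_0=T_n=1, \tag{3.3}$$

*such that $T_a/T_a^0\to1$ as $z$ approaches $\mathbb R\cup\{\infty\}$.*

*(c) There is a constant $K$, independent of $N$ and $S$, with*

$$K^{-1}\le \frac{Z_N}{[S^{d_k}T_k(i)]^N}\le K . \tag{3.4}$$

In particular, $\phi_k(i)-\lim_NN^{-1}\ln Z_N\to0$ in the classical limit. Also, $\nu_a=\lim S^2e^{-\epsilon_a}$ is the limiting occupation function.

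### B. Soliton densities

**Theorem 2.** *For every ensemble (2.5) and each $1\le c\le n-1$:*

*(a) The derivative $\Gamma_c=\partial_\beta\ln T_c$ exists (from the right at $\beta=0$). For $\lambda\in\mathbb H\setminus\{i\}$, both $N^{-1}\ln|D_c(\lambda)|^2$ and $N^{-1}\ln\|M^{(c)}(\lambda)\|^2$ converge to $\Gamma_c(\lambda)$. Deviations of any fixed size have probability exponentially small in $N$.*

*(b) The counting measure of the solitons of species $c$, divided by $N$, converges weakly to $\rho_c\,d^2z$, almost surely under any coupling of the different $N$. Here*

$$\rho_c=\frac1\pi\partial\bar\partial\Gamma_c=-\frac1\pi\partial_\beta\nu_c . \tag{3.5}$$

*Moreover,*

$$\Gamma_c(z)=-\int g(z,z')\rho_c(z')\,d^2z',\qquad \rho_c=\frac{\nu_c}{\pi}\big[\delta_{ck}\,g(\cdot,i)+(C\Gamma)_c\big]. \tag{3.6}$$

*(c) The number of solitons of species $c$ per site converges almost surely to*

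$$\int\rho_c\,d^2z=\kappa_{ck}. \tag{3.7}$$

Summing (3.7) over $c$ gives $k(n-k)/2$ solitons per site, whatever the temperature and field. This is half the number of degrees of freedom of a spin.

For $\beta>0$, convexity of $\ln Z_N$ in $\beta$ gives

$$\frac{\langle H\rangle}{N}\to-\Gamma_k(i)=\int g(z,i)\rho_k(z)\,d^2z .$$

The solitons thus account for the whole energy density, and no spin-wave term is needed.

## IV. Thermodynamics of the nested gas: explicit solutions

In this section only the thermal source is present.

### A. Zero field, arbitrary temperature

Let $\zeta=(z-i)/(z+i)$ and $\tau=g(z,i)=-\ln|\zeta|^2$. Put $\alpha_j=\beta-j$ for $j\le k$, and $\alpha_j=-j$ for $j>k$. Define

$$\Theta_a(\tau)=\sum_{I\subset\{1,\dots,n\},\,|I|=a}\frac{\exp\big[-\tau\big(\alpha_1+\dots+\alpha_a-\sum_{j\in I}\alpha_j\big)\big]}{\prod_{j\in I,\,l\notin I}(\alpha_j-\alpha_l)} . \tag{4.1}$$

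**Theorem 3.** *For $\mu=0$ and all $\beta\ge0$,*

$$T_a=\Big|\frac{dz}{d\zeta}\Big|^{d_a}\Theta_a(\tau),\qquad \Gamma_c=\partial_\beta\ln\Theta_c(\tau). \tag{4.2}$$

*The solitons of species $c$ are uniform in $\arg\zeta$, and their number per site in $d\tau$ is*

$$\partial_\tau^2\partial_\beta\ln\Theta_c(\tau)\,d\tau . \tag{4.3}$$

*Proof.* By the Harish-Chandra–Itzykson–Zuber formula [12], $\Theta_a$ is the function (3.2) with $s$ replaced by $\tau$ and $\mu$ by $\alpha$. (Adding a scalar to $\mu$ leaves $m_a$ unchanged.) Theorem 1(b) at $\beta=0$ then gives

$$-(\ln\Theta_a)''=e^{-(1+\beta\delta_{ak})\tau}\,\Theta_{a+1}\Theta_{a-1}/\Theta_a^2 .$$

On functions of $\tau$ we have $\partial\bar\partial=e^\tau|dz/d\zeta|^{-2}\partial_\tau^2$. Since $\ln|dz/d\zeta|$ is harmonic and $(Cd)_a=2$, the functions (4.2) solve (3.3) away from $z=i$. They have positive limits at $z=i$, so they solve it there too.

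As $\tau\to0$ we have $\Theta_a\sim t_a\tau^{d_a}$, while $s=|dz/d\zeta|(1-e^{-\tau})$. Hence the boundary condition holds. The claims follow from uniqueness and Theorem 2. ∎

The Lyapunov exponents $\gamma_1\ge\dots\ge\gamma_n$ of the matrices $P_x+\zeta(1-P_x)$ are therefore given by

$$2(\gamma_1+\dots+\gamma_c)=\partial_\beta\ln\Theta_c(\tau)-\tau\max(c-k,0),$$

with $\Theta_n=1$. Letting $\tau\to\infty$ in (4.2) gives the energy per site, $\sum_{j\le k<l}(l-j+\beta)^{-1}$.

### B. The groups SU(2) and SU(3)

Write $A=1+\beta$. For $n=2$ we have $\Theta_1=(1-e^{-A\tau})/A$. With $\tau=4w$, Eq. (4.3) becomes

$$2A\,\frac{2Aw\coth(2Aw)-1}{\sinh^2(2Aw)}\,dw .$$

Ref. [1] obtained this distribution as a high-temperature approximation, not meant to hold at small $w$. It is exact for all $w$ and all temperatures, which explains the agreement with the transfer integral found there. The same profile occurs for the Zakharov–Shabat operator with white noise [15].

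For $n=3$ and $k=1$,

$$\Theta_1=\frac1{A(A+1)}-\frac{e^{-A\tau}}A+\frac{e^{-(A+1)\tau}}{A+1},\qquad \Theta_2=\frac1{A+1}-\frac{e^{-\tau}}A+\frac{e^{-(A+1)\tau}}{A(A+1)} .$$

The two species have $2/3$ and $1/3$ solitons per site.

### C. Nonzero field

For $\beta>0$, let $\varphi$ be the positive eigenfunction of the ordinary transfer integral,

$$\int|\langle p,p'\rangle|^{2\beta}e^{-2m_k(P')}\varphi(P')\,dP'=\Lambda\,\varphi(P),\qquad\int e^{-2m_k}\varphi\,dP=1 .$$

Because $B^{(k)}_{i,P}(i)$ has rank one, the eigenmeasure of Appendix A is $e^{-2m_k}\varphi\,dP$. The nonlinear system (3.3) is then solved by a quadrature:

$$T_a(z)=t_as^{d_a}\int_{\mathcal G_a}\!dQ\int_{\mathcal G_k}\!dP\;e^{-s\,m_a(Q)-2m_k(P)}\,\varphi(P)\,\big\|B^{(k)}_{z,Q}(i)\,p\big\|^{2\beta}. \tag{4.4}$$

## V. Concluding remarks

In the classical limit, the Maxwell–Boltzmann soliton gas is exact for the isotropic ferromagnet on every complex Grassmannian. The quasienergies have a direct meaning: $T_a(z)$ is the transfer eigenvalue of an impurity of rank $a$, length $\operatorname{Im}z$ and spectral shift $\operatorname{Re}z$.

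The results concern statics, with nonnegative source strengths. We do not claim that (3.1) at finite $S$ describes a quantum chain exactly. Soliton velocities and currents are also not treated.

## Appendix A: Construction of the Toda solution

In the Appendices, $K$ denotes constants independent of $N$ and $z$. Sources of zero strength are dropped. We allow one extra source, the **probe** $(c,\lambda,q)$, with $\lambda\ne i$ and $q$ small of either sign.

### 1. A determinant identity

To a matrix function $M(\lambda)=1+i\Sigma/\lambda+\dots$ assign $[M]=((M(\lambda_j))_j,\Sigma)$. This is an element of the product of copies of $GL_n(\mathbb C)$ with the additive group of Hermitian matrices, and $[MM']=[M][M']$. For $z\notin\{\lambda_j\}$ define a measure on this group by

$$\sigma_a(z)(F)=t_as^{d_a}\int_{\mathcal G_a}F([B_{z,P}])\,dP .$$

Let $\Delta$ denote the Vandermonde polynomial.

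**Lemma 1.** *The measures $\sigma_1(z)$ commute under convolution. For $1\le r\le n$ and smooth $F$,*

$$\Delta(\partial)\Delta(\bar\partial)\,\big(\sigma_1(z_1)*\dots*\sigma_1(z_r)\big)(F)\Big|_{z_1=\dots=z_r=z}=(-1)^{r(r-1)/2}\,r!\;\sigma_r(z)(F). \tag{A1}$$

*Proof.* Let $\Phi$ be a Schwartz function on $\mathbb C^{r\times r}$, invariant under unitary conjugation. Put

$$\hat\Phi(z_1,\dots,z_r)=\int\Phi(\operatorname{diag}(z_j)+X)\,dX,$$

where $X$ runs over strictly upper triangular matrices. For each ordering of the eigenvalues, the Schur decomposition has Jacobian $\text{const}\cdot|\Delta|^2$. Hence $\hat\Phi$ is symmetric, and $\int\Phi=\text{const}\int|\Delta|^2\hat\Phi$.

Under the pairing $\operatorname{Re}\operatorname{tr}(AA')$, the strictly upper triangular matrices annihilate exactly the upper triangular ones. So $\Phi\mapsto\hat\Phi$ commutes with Fourier transformation, up to a constant. Applying the Schur formula to the Fourier inversion integral gives Harish-Chandra's formula

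$$\Phi(z\cdot1)=\text{const}\cdot\Delta(\partial)\Delta(\bar\partial)\hat\Phi(z,\dots,z), \tag{A2}$$

with a nonzero constant.

We may assume that $F$ has compact support, and extend it by zero to singular matrices. For $A\in\mathbb C^{r\times r}$ and $\Psi\in\mathbb C^{n\times r}$ put

$$M_{A,\Psi}(\lambda)=1+i\Psi(\lambda-A)^{-1}\Psi^*,\qquad Y=\Psi^*\Psi+i(A-A^*),$$

$$\Phi_\eta(A)=\chi(A)\int\delta_\eta(Y)\,F([M_{A,\Psi}])\,d\Psi .$$

Here $\delta_\eta$ is a smooth, compactly supported, conjugation-invariant approximate identity on Hermitian matrices. The cutoff $\chi$ is a smooth function of the characteristic polynomial. It equals one near the spectra under consideration, and confines the eigenvalues to a compact subset of $\mathbb H\setminus\{\lambda_j\}$.

The function $\Phi_\eta$ is smooth and invariant. On its support $\Psi$, $A-A^*$ and the spectrum of $A$ are bounded. The Schur form then shows that the support is compact.

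For $A=\operatorname{diag}(z_j)+X$ and $\Psi=(\psi_1,\dots,\psi_r)$, we have $Y_{jj}=|\psi_j|^2-s_j$ and $Y_{jl}=\psi_j^*\psi_l+iX_{jl}$ for $j<l$. At $Y=0$, expanding the triangular resolvent gives

$$M_{A,\Psi}=B_{z_1,P_1}\cdots B_{z_r,P_r},\qquad P_j=\psi_j\psi_j^*/s_j .$$

Change variables from $(X,\Psi)$ to $Y$ and the directions of the $\psi_j$. The radial Jacobians are $\pi^nt_1|\psi_j|^{2d_1}$, and the integrand is smooth in $(z_j,Y)$ near $Y=0$. Therefore

$$\hat\Phi_\eta\to\pi^{nr}\big(\sigma_1(z_1)*\dots*\sigma_1(z_r)\big)(F),$$

together with all derivatives. Symmetry of $\hat\Phi_\eta$ for $r=2$ proves commutativity.

For $A=z\cdot1$, the condition $Y=0$ reads $\Psi^*\Psi=s\cdot1$. This is a regular level set, on which $M_{A,\Psi}=B_{z,P}$ with $P=\Psi\Psi^*/s\in\mathcal G_r$. Scaling $\Psi$ gives $\Phi_\eta(z\cdot1)\to\text{const}\cdot\sigma_r(z)(F)$. Thus (A2) proves (A1) up to a constant independent of $F$.

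To fix the constant, set

$$W_r[f]=(-1)^{r(r-1)/2}\det(\partial^j\bar\partial^lf)_{0\le j,l<r},\qquad W_0=1 .$$

On a product $\prod f(z_j)$, the operator in (A1) yields $(-1)^{r(r-1)/2}r!\,W_r[f]$. Jacobi's determinant identity says that

$$W_r\,\partial\bar\partial W_r-\partial W_r\,\bar\partial W_r=-W_{r+1}W_{r-1}. \tag{A3}$$

For $f=t_1s^{d_1}$, induction using $t_{r+1}t_{r-1}=d_rt_r^2$ gives $W_r=t_rs^{d_r}$. This verifies (A1) for $F=1$. ∎

### 2. A common eigenmeasure

Consider continuous functions $f$ of nonzero vectors $v_j\in\wedge^{c_j}\mathbb C^n$, which acquire a factor $|t|^{2\beta_j}$ under $v_j\to tv_j$. Restricted to unit vectors, they are the continuous functions on a compact product of projective spaces. The function $\mathbf 1=\prod\|v_j\|^{2\beta_j}$ corresponds to the constant one. Define

$$(\mathcal T_a(z)f)(v)=t_as^{d_a}\int_{\mathcal G_a}e^{-s\,m_a(P)}f\big((B^{(c_j)}_{z,P}(\lambda_j)v_j)_j\big)\,dP . \tag{A4}$$

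This operator is $w_a(z)$ times the $\sigma_a(z)$-average of the group action

$$(R_Mf)(v)=e^{\operatorname{tr}\mu\Sigma}f\big((\wedge^{c_j}M(\lambda_j)v_j)_j\big),$$

where

$$\ln w_a=-s(\mu_1+\dots+\mu_a)-\sum_j\beta_j\min(a,c_j)\,g(z,\lambda_j).$$

By Lemma 1, the positive operators $\mathcal T_1(z)$ commute. They have a common probability eigenmeasure $\varpi$, for the following reason. The Schauder–Tychonoff theorem, applied to $\varpi\mapsto\varpi\mathcal T/\varpi(\mathcal T\mathbf1)$, gives an eigenmeasure of one operator. The probability eigenmeasures with that eigenvalue form a compact convex set, preserved by the normalized maps of the other operators. Induction handles finitely many operators, and compactness handles all of them.

Call the eigenvalue $T_1(z)$. It is smooth away from the sources. For smooth $f$, apply (A1) to $F([M])=\varpi(R_Mf)$. This shows that $\varpi$ is an eigenmeasure of every $\mathcal T_a(z)$, with eigenvalue

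$$T_a=w_a\,W_a[T_1/w_1]>0 .$$

Since $\mathcal T_n$ is the identity, $T_n=1$. Away from the sources, $\ln w_a$ is harmonic and $w_a^2/(w_{a+1}w_{a-1})=e^{-E_a}$. So (A3) gives (3.3) there.

With no sources the eigenvalues are the $T_a^0$, which therefore solve (3.3) with $E_a=h_as$. For this solution,

$$\nu_a^0=-(\ln T_a^0)''=\frac{d_a}{s^2}-\operatorname{Var}_s(m_a)\le\frac{d_a}{s^2}, \tag{A5}$$

where the variance is taken with weight $e^{-sm_a}$.

### 3. Behaviour at the boundary and at the sources

We use the following estimate.

**(R)** *Take a compact family of polynomials $f$ of bounded degree on $\mathcal G_a^r$, none identically zero. Then $\int|f|^{-\eta}\,dP_1\cdots dP_r\le K$ uniformly, for some $\eta>0$.*

This follows in affine charts from the Remez inequality [16]: for a real polynomial of degree at most $D$ on a cube, the set $\{|f|\le t\sup|f|\}$ has measure $O(t^{1/D})$.

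The ratio $T_a/T_a^0$ is an average of $\prod_j\|B^{(c_j)}_{z,P}(\lambda_j)v_j\|^{2\beta_j}$ over $P$ and unit vectors $v_j$. By (2.2),

$$\max\big(|b|^n,\|\Pi_0(P)v\|\big)\le\|B^{(c)}v\|\le1 .$$

The bound by $|b|^n$ gives $|\ln(T_a/T_a^0)|\le n\sum_j|\beta_j|\,g(z,\lambda_j)$. This proves the boundary condition of Theorem 1(b).

Near the sources, apply (R) to $\|\Pi_0(P)v\|^2$, whose mean is a positive constant. Jensen's inequality then bounds $T_a$ from below. For small $|q|$, (R) also bounds it from above. Thus $\ln(T_a/T_a^0)$ is bounded on $\mathbb H$.

Since $\nu_a\in L^4_{\rm loc}$, the singularities are removable. So $T_a$ is continuous and (3.3) holds weakly on all of $\mathbb H$. When no probe is present, (A5) also gives

$$\nu_a\le K/s^2 . \tag{A6}$$

Finally, extend $f$ by zero where the vector of the thermal source vanishes. Then $\mathcal T_k(z)f$ is continuous at $z=i$. Hence $\varpi\mathcal T_k(i)=T_k(i)\varpi$.

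## Appendix B: Proof of Theorem 1

### 1. Comparison

**Lemma 2.** *Let $v_a:\mathbb H\to[-\infty,\infty)$ be continuous, with $\limsup v_a\le0$ at real points and $v_a\le K\ln(2+|z|)$. Suppose that $\partial\bar\partial v_a$ is an almost everywhere positive function on the open set where $v$ is finite and $(Cv)_a>0$. Suppose also that the $v_a$ take the value $-\infty$ only simultaneously. Then $v\le0$.*

*Proof.* The function $\omega=\operatorname{Re}(1-iz)^{1/2}$ is positive and harmonic, and grows like $|z|^{1/2}$. If the claim fails, then for small $\eta>0$ the quantity $v_a/d_a-\eta\omega$ attains a positive maximum $L$ over $a$ and $z$. At that point, $(Cv)_a\ge(L+\eta\omega)(Cd)_a>0$. A function with positive Laplacian then has an interior maximum, which is impossible. ∎

In terms of $u=\ln T$, Eq. (3.3) reads

$$-\partial\bar\partial u_a=e^{-E_a-(Cu)_a}. \tag{B1}$$

Let $u,u'$ solve (B1) with energies $E\ge E'$. Then $v=u-u'$ satisfies the differential hypothesis of Lemma 2. Taking $E=E'$ proves uniqueness in part (b).

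### 2. Finite $S$ and the classical limit

With $u_a=\phi_a-d_a\ln S$, Eq. (3.1) implies (B1), with boundary values $-d_a\ln S$. Lemma 2 gives uniqueness in part (a).

For existence, the constants $-d_a\ln S$ form a subsolution. Choose $K_0$ with $t_aK_0^{d_a}\ge1$ for all $a$, put $\delta=K_0/S$, and set

$$\bar u_a=\ln T_a^0(s+\delta)+\delta(\mu_1+\dots+\mu_a).$$

This solves (B1) with $E_a$ replaced by $h_as\le E_a$, so it is a supersolution. At $s=0$, Jensen's inequality gives $\bar u_a\ge-d_a\ln S$. Also, $\bar u_a$ is concave in $s$ and its slope tends to zero at infinity. It is therefore nondecreasing, and lies above the subsolution.

The right side of (B1) increases with $u_{a\pm1}$. For such cooperative systems, monotone iteration gives a solution of the Dirichlet problem between an ordered subsolution and supersolution [17]. Apply this on expanding half-discs, with boundary values $-d_a\ln S$. Elliptic estimates up to the real axis give a limit $u^S$ on $\mathbb H$, with the same boundary values and with $-d\ln S\le u^S\le\bar u$.

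Then $\phi_a=u_a^S+d_a\ln S$ is nonnegative and superharmonic. The harmonic part of its Riesz decomposition vanishes on $\mathbb R$ and grows at most logarithmically, so it is zero. Hence (3.1) holds.

Lemma 2 also gives $\ln T\le u^S$, while $\bar u\to\ln T^0$ as $S\to\infty$. By interior estimates, every sequence $S\to\infty$ has a subsequence converging locally uniformly to a solution $u$ of (B1) with $\ln T\le u\le\ln T^0$. This solution meets the boundary condition of part (b), so $u=\ln T$.

### 3. The partition function

Fix a source $(c,\lambda)$. Let $Y$ be a product of $r=n^2$ matrices $B^{(c)}_{i,P}(\lambda)$, each with its own $P$. We claim that $\langle u,Yv\rangle\not\equiv0$ for all unit vectors $u,v$.

For the thermal source, take all the $P$ equal. The result is $\langle u,p\rangle\langle p,v\rangle$. Neither factor vanishes on an open set, because the vectors $p$ span $\wedge^k\mathbb C^n$.

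For $\lambda\ne i$, the matrices $B_{i,P}(\lambda)$ are Zariski dense in a nontrivial conjugacy class $\mathcal O$ of $PGL_n(\mathbb C)$. The varieties $V_l=\overline{\mathcal O^l}$ are irreducible, and $V_l\gamma\subset V_{l+1}$ for $\gamma\in\mathcal O$. For some $l<n^2$ the two dimensions agree, so $V_l\gamma=V_{l+1}$ for all such $\gamma$. Then $V_l$ is invariant under the normal subgroup generated by $\mathcal O\mathcal O^{-1}$, which is the whole group. So $V_r$ is the whole group, and irreducibility of $\wedge^c\mathbb C^n$ proves the claim.

For $N>2r$, write $M^{(c)}=YXY'$, with $r$ sites in each end block. Let $x$ be a unit right singular vector of $X$ for its largest singular value, and put $v'=XY'v/\|XY'v\|$. Then

$$\|X\|\ge\|M^{(c)}\|\ge\|M^{(c)}v\|\ge|\langle u,M^{(c)}v\rangle|\ge\|X\|\,|\langle u,Yv'\rangle|\,|\langle x,Y'v\rangle| .$$

Let $L$ be the logarithm of the ratio of $\|X\|$ to any of the three middle quantities. Apply (R) first in $Y$ and then in $Y'$. This gives $L\ge0$ and $\int e^{\eta L}\le K$, uniformly in $X\neq0$, $u$ and $v$.

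Now take all sources together. The average of $\exp(-2\sum_j\beta_jL_j)$ over the end blocks is bounded below by Jensen's inequality. It is bounded above when $2|q|\le\eta$. The field weights of the end blocks are also bounded above and below.

Consequently $S^{-Nd_k}Z_N$ and $(\mathcal T_k(i)^N\mathbf1)(v)$ are both within constant factors of the same quantity, namely the weighted integral of $\prod_j\|X_j\|^{2\beta_j}$ over the middle spins. The constants are uniform in the unit vectors $v_j$. Integrating against $\varpi$ proves (3.4); smaller $N$ are absorbed into $K$. ∎

Let $T^q$ denote the solution with the probe included. The same argument gives, for every unit vector $u$,

$$K^{-1}\le\frac{\mathbb E\,|\langle u,M^{(c)}(\lambda)u\rangle|^{2q}}{[T_k^q(i)/T_k(i)]^N}\le K, \tag{B2}$$

and likewise with $\|M^{(c)}(\lambda)\|$ in place of the matrix element.

## Appendix C: Proof of Theorem 2

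### 1. Linear response and reciprocity

Write $g_\lambda=g(\cdot,\lambda)$ and $\psi^q=q^{-1}\ln(T^q/T)$. We now also allow $(c,\lambda)=(k,i)$, meaning that $\beta$ is changed to $\beta+q\ge0$.

The function $\ln T^q_a+q\kappa_{ac}g_\lambda$ solves the unperturbed equation (B1) away from $\lambda$. Apply Lemma 2 to compare $\ln T$ with this function, and with $\ln T^q$. For either sign of $q$, this gives

$$-\kappa_{ac}\,g_\lambda\le\psi_a^q\le0 . \tag{C1}$$

Subtracting the equations for $T^q$ and $T$ gives

$$\partial\bar\partial\psi_a^q=\nu_a\,\frac{1-e^{-q\theta_a^q}}q,\qquad\theta_a^q=(C\psi^q)_a+\delta_{ac}g_\lambda .$$

By (C1), the right side is bounded in $L^4_{\rm loc}$ as $q\to0$. Every sequence $q\to0$ therefore has a subsequence along which $\psi^q\to\psi$ locally uniformly, where

$$\partial\bar\partial\psi_a=\nu_a\theta_a,\qquad\theta_a=(C\psi)_a+\delta_{ac}g_\lambda,\qquad|\psi_a|+|\theta_a|\le Kg_\lambda .$$

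We work in $L^2(\mathbb H,d^2z/s^2)$ and use three facts.

- The function $g_\lambda$ belongs to this space.
- The kernel $g$ defines a bounded operator on it. This follows from the Schur test with $s^{1/2}$, since $-\partial\bar\partial s^{1/2}=s^{-3/2}/4$.
- The space contains no nonzero harmonic function, by the mean value property on large hyperbolic discs.

Together with (A6), these give

$$\psi_a=-\frac1\pi\int g(\cdot,z')\,\nu_a\theta_a\,d^2z' . \tag{C2}$$

Let $\psi',\theta'$ be any such limit for a second perturbation $(c',\lambda')$. Insert the definition of $\theta'$ and use (C2):

$$\frac1\pi\sum_a\int\nu_a\theta_a\theta_a'=-\frac1{\pi^2}\sum_{a,l}C_{al}\iint(\nu_a\theta_a)(z)\,g(z,z')\,(\nu_l\theta_l')(z')-\psi_{c'}(\lambda') .$$

All integrals converge absolutely, by the $L^2$ bounds. The left side and the double integral are symmetric in the two perturbations. Hence

$$\psi_{c'}(\lambda')=\psi'_c(\lambda). \tag{C3}$$

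Take $(c',\lambda')=(k,i)$. The two subsequences were chosen independently, so (C3) shows that neither side depends on its subsequence. Both derivatives therefore exist, and

$$\partial_q\ln T_k^q(i)\big|_{q=0}=\partial_\beta\ln T_c(\lambda)=\Gamma_c(\lambda). \tag{C4}$$

The $\beta$-derivative also exists at $\lambda=i$, by the local uniform compactness above.

From now on $\theta$ refers to the thermal perturbation, so that $\theta_a=-\partial_\beta\ln\nu_a$. With $\rho_a=\nu_a\theta_a/\pi$, Eq. (C2) and the equation for $\psi$ give (3.5) and (3.6).

### 2. Convergence of the zeros

Use (B2) with both signs of $q$, together with (C4) and Markov's inequality. This proves part (a), for every diagonal matrix element $\langle u,M^{(c)}u\rangle$.

By the Borel–Cantelli lemma and Fubini's theorem, almost surely $N^{-1}\ln|D_c|^2\to\Gamma_c$ almost everywhere. These functions are subharmonic and nonpositive. Such a sequence either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ [18]. Applying this to every subsequence gives convergence to $\Gamma_c$ in $L^1_{\rm loc}$.

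Taking Laplacians shows that the normalized counting measures converge vaguely to $\rho_c\,d^2z$. In particular, $\rho_c\ge0$ and $\theta_c\ge0$.

### 3. Counting

Let $\mathcal N_c=\int\rho_c\,d^2z$ and $\tau=g(z,i)$. The mean of $g(\cdot,z')$ over a circle of constant $\tau$, taken in $\arg\zeta$, is $\min(\tau,\tau')$. By (3.6) and monotone convergence, the circular mean of $-\Gamma_c/\tau$ tends to $\mathcal N_c$ as $\tau\to0$. By (C1), $\mathcal N_c$ is finite. The circular mean of $\theta_a/\tau$ therefore tends to

$$\delta_{ak}-(C\mathcal N)_a\ge0 .$$

Suppose this limit were positive. Since $0\le\theta_a\le K\tau$, the mean would remain bounded away from zero after removing a short arc around $\zeta=1$. Off that arc, the boundary condition gives $\nu_a\,d^2z\ge K^{-1}\tau^{-2}\,d\tau\,d\arg\zeta$ for small $\tau$. Then $\int\nu_a\theta_a\,d^2z$ would diverge, contradicting $\mathcal N_a<\infty$. Hence $(C\mathcal N)_a=\delta_{ak}$, which is (3.7).

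It remains to show that no mass escapes to the boundary. The monodromy matrix obeys $M(\bar\lambda)^*=M(\lambda)^{-1}$. By Jacobi's formula for complementary minors, the zeros of $D_c$ in the lower half-plane, other than $-i$, are the conjugates of the zeros in $\mathbb H\setminus\{i\}$ of

$$\langle u,M^{(n-c)}u\rangle,\qquad u=e_{c+1}\wedge\dots\wedge e_n .$$

The preceding subsection applies to this function too. Since $\rho_{n-c}$ has no atom, it supplies at least $N\kappa_{n-c,k}-o(N)$ such zeros.

The degree of $D_c$ is at most $N\ell_{ck}=N(\kappa_{ck}+\kappa_{n-c,k})$. So $D_c$ has at most $N\kappa_{ck}+o(N)$ zeros in $\mathbb H$. The total mass therefore converges, and vague convergence becomes weak convergence. This completes parts (b) and (c). ∎

## References

1. N. Theodorakopoulos, Phys. Rev. B **52**, 9507 (1995); cond-mat/9506061.
2. N. Theodorakopoulos and N. C. Bacalis, Phys. Rev. Lett. **67**, 3018 (1991).
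3. N. Theodorakopoulos, N. C. Bacalis and Z. Xiong, *Thermodynamics of the Ishimori-Haldane-Faddeev ferromagnetic chain: The field-dependent case*, Phys. Rev. B (1996).
4. J. De Nardis, S. Gopalakrishnan, E. Ilievski and R. Vasseur, Phys. Rev. Lett. **125**, 070601 (2020).
5. A. Bastianello, Ž. Krajnik and E. Ilievski, arXiv:2404.12106.
6. T. Grava and G. Mazzuca, arXiv:2107.02303; G. Mazzuca and R. Memin, arXiv:2201.03429.
7. Ž. Krajnik, E. Ilievski and T. Prosen, arXiv:2003.05957.
8. E. Ilievski, J. De Nardis, S. Gopalakrishnan, R. Vasseur and B. Ware, Phys. Rev. X **11**, 031023 (2021).
9. V. Bazhanov, S. Lukyanov and A. Zamolodchikov, hep-th/9604044, Appendix B; A. Kuniba, T. Nakanishi and J. Suzuki, arXiv:1010.1344, Sec. 12.
10. P. Etingof, E. Frenkel and D. Kazhdan, arXiv:2103.01509 and arXiv:2311.03743.
11. M. S. Livšic, *Operators, Oscillations, Waves* (AMS, 1973). For its use in random matrix theory, see Y. V. Fyodorov and B. A. Khoruzhenko, Phys. Rev. Lett. **83**, 65 (1999).
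12. Harish-Chandra, Amer. J. Math. **79**, 87 and 193 (1957); C. Itzykson and J.-B. Zuber, J. Math. Phys. **21**, 411 (1980).
13. Y. Guivarc'h and É. Le Page, Ann. Inst. H. Poincaré Probab. Statist. **52**, 503 (2016).
14. Q. Li and T. Mochizuki, arXiv:2010.05401.
15. P. Kazakopoulos and A. L. Moustakas, Phys. Rev. E **78**, 016603 (2008).
16. Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).
17. C. V. Pao, *Nonlinear Parabolic and Elliptic Equations* (Plenum, 1992), Ch. 8.
18. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Theorem 4.1.9.
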